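\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Single-digit constants for bi-Lipschitz extension from the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An embedding of the unit circle into the plane with lower and upper Lipschitz bounds $\ell$ and $L$ is shown to extend to a homeomorphism of the plane whose bounds are $\ell/9$ and $9L$ on the unit disk, and $\ell^2/(9L)$ and $9L$ globally. The factor $9$ replaces constants ranging from $10^{14}$ to $10^{28}$ in a theorem of Kovalev, who asked whether single-digit factors are possible on the disk.
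\end{abstract}

\section{Introduction}

A bi-Lipschitz embedding of the unit circle $\TT$ into the plane is always the restriction of a bi-Lipschitz homeomorphism of the plane. This is Tukia's version~\cite{Tu} of the Schoenflies theorem. How much distortion does the extension have to add?

Suppose that $f\colon\TT\to\CC$ satisfies
\begin{equation}\label{hyp}
\ell|a-b|\le |f(a)-f(b)|\le L|a-b|,\qquad a,b\in\TT.
\end{equation}
Daneri and Pratelli~\cite{DP}, working with a square and $\ell=1/L$, constructed an extension with bi-Lipschitz constant of order $L^4$. Kovalev obtained linear bounds by means of conformal maps, first for embeddings of the line~\cite{Ko12}, then for centrally symmetric embeddings of the circle~\cite{Ko18}, and finally in general. The extension in~\cite[Theorem~1.1]{Ko19} has bounds $10^{-14}\ell$ and $2\cdot10^{14}L$ on the disk, and $10^{-25}\ell^2/L$ and $10^{28}L$ on the plane. This dependence on $\ell$ and $L$ is optimal, but the numerical factors far exceed those forced by examples, and Kovalev asked in~\cite[Question~5.3]{Ko19} whether the factors for the disk can be reduced to a single digit. We know of no published improvement; recent applications such as~\cite{DK} use the original constants.

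We answer this question affirmatively, and obtain the same factor for the plane.

\begin{theorem}\label{main}
Let $f\colon\TT\to\CC$ satisfy~\eqref{hyp} with $0<\ell\le L<\infty$. Then $f$ has a homeomorphic extension $F\colon\CC\to\CC$ such that
\begin{equation}\label{disk}
\frac{\ell}{9}\,|a-b|\le|F(a)-F(b)|\le 9L|a-b|,\qquad a,b\in\overline\DD,
\end{equation}
and
\begin{equation}\label{plane}
\frac{\ell^2}{9L}\,|a-b|\le|F(a)-F(b)|\le 9L|a-b|,\qquad a,b\in\CC.
\end{equation}
\end{theorem}

As an example of what might be true, Kovalev proposed~\eqref{disk} with $2$ in place of $9$. We neither prove nor disprove this stronger statement. Nor do we treat the degenerate cases $\ell=0$ and $L=\infty$, which are allowed in~\cite{Ko19}. Example~\ref{wedge} shows that the lower bound in~\eqref{disk} cannot be raised to $\ell$, however large the factor in the upper bound.

The proof does not use conformal maps. We construct the polar coordinates of $F^{-1}$ one at a time. The level curves of the angular coordinate are shortest paths that keep a prescribed distance from $f(\TT)$. Shortest paths underlie the extensions in~\cite{HP,HKO}, which do not control the inverse map. The device of separating paths by inflating the obstacles comes from wire routing~\cite{Gao,PM}. Arclength along these paths cannot serve as the radial coordinate, because its gradient is large where $f(\TT)$ spirals. The main step is a length estimate which allows us to regularize it at a small cost.

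Section~\ref{sec:wires} constructs the first coordinate in polygons of a special kind, and Section~\ref{sec:time} constructs the second. These polygons are assembled in \S\ref{sec:proof} to prove Theorem~\ref{main}. Lower bounds for the factors are discussed in \S\ref{sec:example}.

\emph{Notation and terminology}: $B(p,r)$ is the open disk with center $p$ and radius $r$, and $\DD=B(0,1)$. The length of a set is its one-dimensional Hausdorff measure. We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product and $t^+$ for $\max(t,0)$. The operator norm $\|M\|$ of a matrix does not decrease when the entries are replaced by upper bounds for their moduli, and $\|M\|^2$ is at most the sum of the squares of the entries.

\section{Foliation of a pocket by shortest paths}\label{sec:wires}

A \emph{pocket} is a closed polygonal Jordan region $P$ whose boundary consists of a segment $J$, the \emph{lid}, and an arc $g(I)$, the \emph{wall}. Here $g$ is an injective piecewise linear map of a compact interval $I$. The images of its breakpoints and of the ends of $I$ are the \emph{vertices}. A \emph{chord} is a segment in $P$ that meets the wall exactly at its two endpoints.

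\begin{definition}
Given $\lambda>0$ and $x,y\in I$, let $U(x,y)$ be the union of the disks $B(g(t),2\lambda|t-x|)$ over all $t$ between $x$ and $y$. We call $P$ an \emph{$(L,\lambda)$-pocket} if
\begin{itemize}
\item[(P1)] $2\lambda\le|g'|\le L$;
\item[(P2)] every chord $[g(t),g(t')]$ has length at least $2\lambda|t-t'|$;
\item[(P3)] when $|y-x|\le|I|/4$, the set $U(x,y)$ contains no chord $[g(t),g(t')]$ with $t<x<t'$.
\end{itemize}
\end{definition}

In this section and the next, $P$ is an $(L,\lambda)$-pocket and $d_P$ is its path metric. A shortest path between two points of the wall consists of chords and pieces of the wall, so
\begin{equation}\label{inner}
d_P(g(t),g(t'))\ge2\lambda|t-t'|,\qquad t,t'\in I.
\end{equation}
A $C^1$ boundary arc of a domain will be called \emph{concave} if its tangent turns only away from the domain, or not at all.

\begin{lemma}\label{GB}
A Jordan domain bounded by finitely many concave arcs has at least three corners. If it has exactly three, at most one interior angle is a right angle.
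\end{lemma}

\begin{proof}
The total turning of the boundary is $2\pi$. The arcs contribute at most $0$, a corner at most $\pi$, and a right angle $\pi/2$. In the excluded cases the total is therefore at most $2\pi$, and equality would require two straight sides to meet at a zero angle.
\end{proof}

For $x\in I$ define the obstacle
\[
O_x=\{q\in P: d_P(q,g(t))<\lambda|t-x|\text{ for some }t\in I\}.
\]
It contains the whole wall except $g(x)$, and each of its points can be joined to the wall within $O_x$. Since $P$ is a polygon, the condition $q\in O_x$ is semialgebraic in $(x,q)$.

A unit speed $C^1$ path in $P\setminus O_x$ is \emph{taut} if it starts at $g(x)$, ends on $J$ at a right angle, and consists of finitely many segments and arcs of circles $|q-g(t)|=\lambda|t-x|$ centered at vertices. We require the radii of these arcs, called \emph{spokes}, to lie in $P$. When $x$ is an end of $I$, the constant path counts as taut.

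\begin{lemma}\label{taut}
For each $x\in I$ there is exactly one taut path. It is simple, meets $\partial P$ only at its ends, and depends continuously on $x$. The sequence of centers of its arcs is locally constant outside a finite set of values of $x$.
\end{lemma}

\begin{proof}
Let $x$ be interior to $I$. The parts of $O_x$ that come from $t<x$ and from $t>x$ are relatively open, and disjoint by~\eqref{inner}. Hence $P\setminus O_x$ separates the ends of the wall, and so contains a rectifiable path from $g(x)$ to $J$. We claim that a shortest such path is taut.

If $q\notin O_x$ and $d_P(q,g(t))=\lambda|t-x|>0$, the geodesic from $q$ to $g(t)$ contains no other point $g(t')$, for otherwise $\lambda|t-x|\ge\lambda|t'-x|+2\lambda|t-t'|$. Thus it is a segment. It follows that near $q$ the obstacle is a finite union of convex sets, swept out by the disks $B(g(t),\lambda|t-x|)$ along visible edges or centered at visible vertices. Its boundary consists of segments and of arcs centered at vertices. A shortest path among such sets is $C^1$ and bends only along their boundary arcs. If it met $J$ obliquely, we could shorten it by dropping a perpendicular to $J$ just before the end. The disks touching the endpoint do not prevent this, since their centers are visible from it and hence do not lie behind the line of $J$. This proves the claim.

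A Jordan curve made of pieces of taut paths and of $J$ encloses no point of $O_x$, because such a point could not be joined to the wall. Its sides are therefore concave. By Lemma~\ref{GB}, a taut path has no loops and does not meet $J$ before its end. For the same reason, two taut paths that separate can neither meet again nor reach $J$ at different points. This gives uniqueness.

Lemma~\ref{GB} also shows that a taut path meets each boundary arc of $O_x$ in a connected set. The number of these arcs is bounded independently of $x$, so only finitely many sequences of centers occur. Each occurs on a semialgebraic subset of $I$, that is, on a finite union of points and intervals.

Finally, let $x_n\to x$. Along a subsequence the centers are fixed and the segments and arcs converge. An arc whose radius tends to zero shrinks to $g(x)$. This can happen only at the beginning of the limit path, since loops are excluded as above. Hence the limit is the taut path for $x$.
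\end{proof}

We call this path the \emph{wire} $x$ and write it as $\Gamma(x,s)$, $0\le s\le S(x)$. Its \emph{right} side is the one containing the points $g(t)$ with $t>x$. Let $T=\partial_s\Gamma$, and let $N$ be the unit normal pointing to the right. The last part of the proof shows that $T$ and $N$ are continuous for $s>0$. A wire is \emph{exceptional} if it starts at a vertex or $x$ belongs to the finite set in Lemma~\ref{taut}.

\begin{proposition}\label{xi}
The wires are disjoint and fill $P$. The function $\xi$ equal to $x$ on the wire $x$ is $1/\lambda$-Lipschitz with respect to $d_P$. Off the exceptional wires,
\begin{equation}\label{gradxi}
\nabla\xi=N/w,\qquad\lambda\le w\le L,
\end{equation}
with $w$ continuous, and the end of the wire $x$ moves along $J$ with speed $w$.
\end{proposition}

\begin{proof}
Between consecutive exceptional values of $x$, the vector $T$ is continuous and piecewise smooth in $(x,s)$, so $\Gamma$ is $C^1$. Write
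\[
\partial_x\Gamma=uT+wN.
\]
On an arc centered at $g(t)$ we have $\Gamma=g(t)-\lambda(t-x)N$, whence $w=\lambda$. On a segment, $w$ is affine in $s$. On a segment ending on $J$ it is constant, because the direction does not depend on $x$. At $s=0$ we have $w=\langle g',N\rangle\le L$. Moreover, the ray in direction $T$ avoids the disks $B(\pm g',\lambda)$, because the wire avoids $O_x$. This means that $w\ge\lambda$ at $s=0$. Consequently
\begin{equation}\label{wmono}
\lambda\le w\le L,\qquad\partial_sw\le0.
\end{equation}

Thus $\Gamma$ is a local diffeomorphism, and the wires move strictly to the right as $x$ increases. In the region they sweep we obtain~\eqref{gradxi}, so the $d_P$-distance between the wires $x$ and $x'$ is at least $\lambda|x-x'|$. By continuity this holds up to the exceptional values. It then holds for all $x,x'$, since a path between two wires crosses all intermediate ones. The velocity of the endpoint is parallel to $J$, and hence equals $wN$. Therefore $\Gamma$ is a continuous injection that maps the boundary of its domain onto $\partial P$, and its image is $P$.
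\end{proof}

We will also need the orthogonal trajectories of the wires. Comparing components in $\partial_s(uT+wN)=\partial_xT$ gives
\begin{equation}\label{frame}
\partial_xT-u\,\partial_sT=(\partial_sw)N,\qquad
\partial_su=\begin{cases}1/(t-x)&\text{on an arc centered at }g(t),\\0&\text{on a segment.}\end{cases}
\end{equation}
The function $u$ is bounded, since the number of arcs is. Away from the wall it is locally Lipschitz in $s$, uniformly in $x$. So through each point with $s>0$ passes a unique maximal positive solution of
\[
\sigma'(x)=-u(x,\sigma(x)).
\]
It is defined on an interval $(x_-,x_+)$ and tends to $0$ at both ends. We call $\sigma$, as well as the curve $x\mapsto\Gamma(x,\sigma(x))$, a \emph{transversal} with \emph{feet} $x_\pm$. The lid is the transversal $\sigma=S$.

Along a transversal the unit tangent $N$ satisfies $dN/dx=-(\partial_sw)T$. By~\eqref{wmono}, a transversal is concave as a boundary arc of the region between it and $g([x_-,x_+])$.

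Along a spoke ending at $g(t)$, the function $\xi$ changes by $|t-x|$ over the distance $\lambda|t-x|$, which is the largest rate allowed by Proposition~\ref{xi}. Hence a spoke is part of a transversal, $t$ is one of its feet, and $w=\lambda$ on the spoke. At every point of a transversal, \eqref{frame} now gives
\begin{equation}\label{us}
-\frac1{x-x_-}\le\partial_su\le\frac1{x_+-x}.
\end{equation}

\section{Length estimates and the second coordinate}\label{sec:time}

Put
\begin{equation}\label{C}
\Lambda=\int_0^{2\pi}(L\cos\theta+2\lambda)^+\,d\theta,\qquad
C=\max\Bigl(2L,\frac{L+\Lambda}2\Bigr).
\end{equation}
With $\mu=2\lambda/L$, we have $\Lambda/L=2\sqrt{1-\mu^2}+\mu(\pi+2\arcsin\mu)$.

\begin{lemma}\label{perimeter}
The length of $\partial U(x,y)$ is at most $\Lambda|y-x|$.
\end{lemma}

\begin{proof}
Assume $x=t_0<\dots<t_n=y$, with $g$ affine on each $[t_{j-1},t_j]$. Let $B_j=B(g(t_j),2\lambda(t_j-x))$, and let $K_j$ be the open convex set swept out by the disks between $B_{j-1}$ and $B_j$. The support function of $K_j$ is the larger of the support functions of these two disks, where $B_0$ is regarded as a point. Cauchy's perimeter formula gives
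\[
\len\partial K_j-\len\partial B_{j-1}\le\Lambda(t_j-t_{j-1}).
\]
For $A=U(x,t_{j-1})$, as for any open set, we have
\[
\len\partial(A\cup K_j)+\len\partial(A\cap K_j)\le\len\partial A+\len\partial K_j.
\]
Since $A\cap K_j\supset B_{j-1}$, the second term is at least $\len\partial B_{j-1}$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{length}
If $\sigma$ is a transversal with feet $x_\pm$ and $x_-<x<x_+$, then
\begin{equation}\label{lengths}
\sigma(x)\le\frac L2(x_+-x_-)\qquad\text{and}\qquad\sigma(x)\le C|x_\pm-x|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma$ be the part of the wire $x$ that precedes the transversal. Through each interior point of $\gamma$ draw the normal, and follow it in both directions until it reaches the wall. We claim that these normals are chords from $g([x_-,x))$ to $g((x,x_+])$, and that two of them can meet only at an endpoint.

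By symmetry it suffices to consider the right halves. Those that start where $\gamma$ turns right are spokes, hence parts of distinct transversals. They cut the region bounded by $\gamma$, the transversal and $g([x,x_+])$ into circular sectors and finitely many other cells. Apart from a piece of the wall, such a cell is bounded by a subarc of $\gamma$ without right turns and by one or two curves leaving its ends at right angles. Each of these curves is a spoke or a part of the transversal, so all these sides are concave. By Lemma~\ref{GB}, a normal issuing from the subarc meets none of these sides, and no other normal in the cell, before it reaches the wall. The claim follows.

Let $s_0,s_+,s_-$ be the total lengths of the segments, right turns and left turns of $\gamma$. Each segment or arc of $\gamma$ is the image of the union of its normals under an orthogonal or radial projection. The radial projection is $1/2$-Lipschitz at points at least twice the radius away from the center.

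The normal at a left turn about $g(t)$ is a chord from $g(t)$ to some $g(t')$ with $t'>x$. By~(P2) its length is at least $2\lambda(x-t)$, twice the radius. Projecting the right part of the wall, and then arguing symmetrically, we get
\begin{equation}\label{twowalls}
s_0+2s_-\le L(x_+-x),\qquad s_0+2s_+\le L(x-x_-).
\end{equation}
The sum of these is the first inequality in~\eqref{lengths}.

If $x_+-x>|I|/4$, that inequality already yields $\sigma(x)\le2L(x_+-x)$. Otherwise let $U=U(x,x_+)$. Every normal has its right end in $U$, so by~(P3) it meets $\partial U$. At a right turn about $g(t)$ it does so outside $B(g(t),2\lambda(t-x))$. Projecting $\partial U$ and using Lemma~\ref{perimeter}, we obtain $s_0+2s_+\le\Lambda(x_+-x)$. Adding the first inequality in~\eqref{twowalls} gives $\sigma(x)\le C(x_+-x)$. The other foot is treated in the same way.
\end{proof}

We write $\partial_T$ and $\partial_N$ for derivatives in the directions $T$ and $N$.

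\begin{proposition}\label{eta}
Let $\beta\ge5C/4$. There is a continuous function $\eta$ on $P$ which vanishes on the wall, is locally Lipschitz off the wall, and increases strictly along every wire. At almost every point there is $k\in[0,1]$ such that
\begin{equation}\label{eta1}
\eta\le\tfrac12L|I|(1-k^2),\qquad w|\partial_N\eta|=2\beta k,
\end{equation}
\begin{equation}\label{eta2}
\frac{1+k^2}{1+0.8k}\le\partial_T\eta\le
\begin{cases}5(1+k^2)&\text{if }w=\lambda,\\1+k^2&\text{if }w>\lambda.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
For $q=\Gamma(x,s)$ with $s>0$, let $\sigma$ be the transversal through $q$ and define
\begin{equation}\label{defeta}
\eta(q)=\max_{x_-<y<x_+}\Bigl(\sigma(y)-\frac{\beta^2(y-x)^2}{\sigma(y)}\Bigr).
\end{equation}
The expression tends to $-\infty$ at the feet, so the maximum is attained, and it is at least $s$. For a maximizer $y$ put $k=\beta|y-x|/\sigma(y)$. Then $k<1$ and $\eta(q)=\sigma(y)(1-k^2)$. The first part of~\eqref{eta1} follows from~\eqref{lengths}.

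\emph{Continuity.} Let $q_n\to q=\Gamma(x,s)$, with $q_n$ off the wall. Extend their transversals $\sigma_n$ by zero to $I$; they are uniformly Lipschitz. Along a subsequence they converge to a function $\sigma_\infty$, and the maximizers converge to a point $y$ with $\beta|y-x|\le\sigma_\infty(y)$. On each component of $\{\sigma_\infty>0\}$ the limit is a transversal. So~\eqref{lengths} gives $\sigma_\infty(y)\le C|y-t|$ for every zero $t$ of $\sigma_\infty$.

If $s=0$, take $t=x$. Since $\beta>C$, we get $\sigma_\infty(y)=0$, and thus $\eta(q_n)\to0$. If $s>0$, the same two inequalities show that no zero lies between $x$ and $y$, so $y\in(x_-,x_+)$. Therefore, near $q$ the maximum in~\eqref{defeta} can be restricted to a fixed compact subinterval of $(x_-,x_+)$. On this subinterval the transversals depend on the initial point in a Lipschitz manner. Hence $\eta$ is Lipschitz near $q$.

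\emph{Derivatives.} Let $\eta$ be differentiable at a point $q$ of a nonexceptional wire, and let $y$ be a maximizer, say $y\ge x$. With $y$ held fixed, the expression in~\eqref{defeta} is a function of $q$ that touches $\eta$ from below. Moving $q$ along its transversal changes only $x$. This gives $w\,\partial_N\eta=2\beta k$ and completes the proof of~\eqref{eta1}.

Now move $q$ along its wire to a nearby point $\tilde q$ with transversal $\tilde\sigma$, and let $h=\tilde\sigma-\sigma$. Then
\begin{equation}\label{touch}
\eta(\tilde q)-\eta(q)\ge(1+k^2+o(1))\,h(y).
\end{equation}
The quotient $h'/h$ is an average of $-\partial_su$ between the two transversals. All intermediate transversals exist on $(x_-+o(1),x_+-o(1))$, so integration of~\eqref{us} from $x$ to $y$ yields
\[
\frac{x_+-y}{x_+-x}-o(1)\le\frac{h(y)}{h(x)}\le\frac{y-x_-}{x-x_-}+o(1).
\]
By~\eqref{lengths}, $y-x=k\sigma(y)/\beta\le0.8k|x_\pm-y|$. The fraction on the left is thus at least $1/(1+0.8k)$, and the one on the right is at most $5$.

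If $w(q)>\lambda$, none of the intermediate points lies on a left turn, since its spoke would cross the wire $x$ near $q$. In that case $\partial_su\ge0$ at these points, and $h(y)/h(x)\le1$. Using~\eqref{touch} with both signs of $h(x)$, we obtain~\eqref{eta2}. The lower bound in~\eqref{eta2} and continuity imply that $\eta$ increases strictly along every wire.
\end{proof}

We will differentiate $\eta$ along certain smooth arcs that cross the wires. At almost every point of such an arc, the derivative is given by a convex combination of limits of $\nabla\eta$. Since $T,N,w$ are continuous off finitely many wires, any consequence of Proposition~\ref{eta} that is free of $k$ and convex in $\nabla\eta$ remains valid there.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $d$ be the arclength distance on $\TT$. We use~\eqref{hyp} only through the following consequences:
\begin{itemize}
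\item[(A)] $\frac2\pi\ell\,d(a,b)\le|f(a)-f(b)|\le L\,d(a,b)$ for $a,b\in\TT$;
\item[(B)] the preimage under $f$ of a closed disk of radius less than $\ell$ lies in an open semicircle.
\end{itemize}
For~(B), extend $f^{-1}$ to a $1/\ell$-Lipschitz map of the plane by Kirszbraun's theorem. The preimage then lies in a disk of radius less than $1$.

Pratelli and Radici~\cite[\S5]{PR} proved that an $M$-bi-Lipschitz map of $\TT$ into the plane lies within uniform distance $\epsilon$ of an $(M+\epsilon)$-bi-Lipschitz map that is piecewise linear in the angle, with finitely many pieces. We apply this after rescaling $f$ so that its two bounds are reciprocal. The approximations satisfy~(A) with constants tending to $\ell$ and $L$, and by uniform convergence the same is true of~(B). The conclusion of Theorem~\ref{main} passes to the limit by the Arzel\`a--Ascoli theorem. We may therefore assume that $g(t)=f(e^{it})$ is piecewise linear and that $f$ satisfies (A) and~(B).

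Let $\Omega$ be the domain bounded by $f(\TT)$. We construct $G=F^{-1}$. In a pocket it will have the form $G=re^{i\xi}$, with $r$ an affine function of $\eta$. In the frame $(T,N)$ and the polar frame,
\begin{equation}\label{matrices}
DG=\begin{pmatrix}\partial_Tr&\partial_Nr\\0&r/w\end{pmatrix},\qquad
DG^{-1}=\begin{pmatrix}1/\partial_Tr&-w\,\partial_Nr/(r\,\partial_Tr)\\0&w/r\end{pmatrix},
\end{equation}
where $DG^{-1}$ denotes the inverse matrix. For $0\le k\le1$ we have
\begin{equation}\label{elementary}
\frac{1+0.8k}{1+k^2}<1.141,\qquad
\frac{k(1+0.8k)}{1+k^2}\le0.9,\qquad
\frac{2k(1+0.8k)}{(1+k^2)^2}\le1.
\end{equation}
Indeed, the first quotient has maximum $(1+\sqrt{1.64})/2$. The second bound follows from $k^2\le k\le(1+k^2)/2$. The third says that $(k^2-\frac12)^2+(1.4k^2-2k+0.75)\ge0$, and the quadratic has no real roots.

\medskip
\textbf{Division of the interior into pockets.}
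For $q\in\overline\Omega$ let $\delta(q)=\dist(q,\partial\Omega)$ and
\[
\mathcal N(q)=\{a\in\TT:|f(a)-q|=\delta(q)\}.
\]
There is a point $p_0$ for which $\mathcal N(p_0)$ lies in no open semicircle. Otherwise the upper semicontinuity of $\mathcal N$ and a partition of unity would give a continuous field $V$ on $\overline\Omega$ with $\langle V(q),a\rangle>0$ for all $a\in\mathcal N(q)$. Then $V$ would have no zeros while $V\circ f$ has winding number $1$, which is impossible. By~(B), $\delta(p_0)\ge\ell$.

Let $W$ be the component of $\{\delta\ge\ell\}$ containing $p_0$. After a translation, $\delta$ attains its maximum $R$ over $W$ at the origin. We have $\ell\le R\le L$, because $\partial\Omega$ has length at most $2\pi L$. The origin belongs to the convex hull of the finite set $\partial B(0,R)\cap\partial\Omega$; otherwise $\delta$ would increase along a short segment from $0$, which would then lie in $W$.

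Join consecutive points of this finite set by segments. Each segment is the lid of a pocket $P\subset\overline\Omega$ with wall $g(I)$, where $|I|<2\pi$, and the origin is not interior to $P$. If there are only two points, the two pockets share their lid. We claim that $P$ is an $(L,\lambda)$-pocket with
\[
\lambda=\frac{\ell}{2\pi}.
\]
Condition~(P1) follows from~(A). The other two rest on the next lemma.

\begin{lemma}\label{safe}
Let $\nu=[g(t),g(t')]$ be a chord of $P$, with $t<t'$. Suppose that $\delta<\ell$ on $\nu$, and that an open semicircle $\Sigma$ contains $\mathcal N(q)$ for all $q\in\nu$. Then $\Sigma$ contains the arc $E=\{e^{i\theta}:t\le\theta\le t'\}$.
\end{lemma}

\begin{proof}
The chord misses $W$, so $p_0$ lies on the same side of it as the origin. Every segment in $\overline\Omega$ from $p_0$ to $f(E)$ therefore meets $\nu$. A boundary point nearest to $p_0$ is also nearest to every point of the segment leading to it, so $\mathcal N(p_0)\cap E\subset\Sigma$. The ends of $E$ lie in $\Sigma$. If $E\not\subset\Sigma$, then $\TT\setminus E\subset\Sigma$, and hence $\mathcal N(p_0)\subset\Sigma$. This contradicts the choice of $p_0$.
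\end{proof}

A chord of length at least $2\ell=4\pi\lambda$ satisfies~(P2). If a chord $\nu$ is shorter, the boundary points nearest to its points lie in the closed disk with diameter $\nu$. By~(B), Lemma~\ref{safe} applies and gives $t'-t<\pi$. Now~(P2) follows from~(A).

Suppose that~(P3) fails, say with $x<y\le x+\pi/2$. Each point $q$ of the offending chord satisfies $|q-g(\theta)|<\ell(\theta-x)/\pi$ for some $\theta\in(x,y]$. Hence $\delta(q)<\ell/2$, and~(A) gives $d(a,e^{i\theta})<\theta-x$ for all $a\in\mathcal N(q)$. So Lemma~\ref{safe} applies with $\Sigma=\{e^{i\theta}:x<\theta<x+\pi\}$. This is a contradiction, since $e^{ix}\in E\setminus\Sigma$.

\medskip
\textbf{The map on the interior pockets.}
Here $2\lambda/L\le1/\pi$, so~\eqref{C} gives $\Lambda<3.103L$ and $C<2.052L$. Apply Proposition~\ref{eta} with $\beta=2.57L$, and put
\[
r=1-\frac{\eta}{2\pi L},\qquad G=re^{i\xi}.
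\]
By~\eqref{eta1} we have $r\ge(1+k^2)/2\ge k$. Together with~\eqref{eta2} and $5\lambda<L$, this gives
\begin{equation}\label{rbounds}
\frac12\le r\le1,\qquad w|\partial_Nr|\le\frac{2.57}\pi\,r,\qquad w|\partial_Tr|\le\frac r\pi.
\end{equation}
By \eqref{eta1}, \eqref{eta2} and~\eqref{elementary}, the moduli of the entries in~\eqref{matrices} are bounded by the entries of
\[
\frac1\ell\begin{pmatrix}1.6&5.14\\0&6.29\end{pmatrix}
\qquad\text{and}\qquad
L\begin{pmatrix}7.17&5.14\\0&2\end{pmatrix}.
\]
The two numerical matrices have squared norms less than $67.1$ and $79.3$. Thus
\begin{equation}\label{pocketbounds}
\|DG\|\le8.2/\ell,\qquad|\nabla r|\le5.4/\ell,\qquad\|DG^{-1}\|\le9L.
\end{equation}

\medskip
\textbf{The central region.}
The polygon bounded by the lids may be thin, so we enlarge it by a cap from each pocket. Let $n$ be the unit normal of $J$ pointing into $P$, let $\epsilon=4/13$, and let $p=-\epsilon Rn$. The distance $m$ from $p$ to the line of $J$ is at least $\epsilon R$. The circle with center $p$ through the ends of $J$ has radius $R'\ge R\sqrt{1+\epsilon^2}$. The \emph{cap} is the smaller of the two parts into which $J$ cuts $\overline{B(p,R')}$. It lies in $P\cap\overline{B(0,R)}$ and meets the wall only at the ends of $J$.

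Along a nonconstant wire consider $\phi(s)=\frac12|\Gamma-p|^2$. At the end of the wire, $\phi'=-m$. Inside the cap $\phi$ is convex. This is clear on segments. On an arc of radius $\varrho$ about $g(t)$, the spoke cannot cross $J$, so $g(t)\notin B(p,R')$ and
\[
\phi''=\frac{\varrho^2+|g(t)-p|^2-|\Gamma-p|^2}{2\varrho^2}>0.
\]
Followed backwards, the wire $x$ therefore leaves the cap at a point $e(x)$ of its circular side where $\phi'\le-m$. The angle $\alpha$ between the wire and the normal of the circle has $\cos\alpha\ge m/R'$. Since $R'^2-m^2\le R^2$, we get $\tan\alpha\le13/4$.

By this transversality, $e$ is continuous and piecewise $C^1$. It is injective and joins the ends of the circular side, so it covers that side and each wire crosses it only once. Moreover,
\begin{equation}\label{eprime}
\langle e',N\rangle=w,\qquad|\langle e',T\rangle|\le\tfrac{13}4w.
\end{equation}
Write $G(e(x))=r_0(x)e^{ix}$. From~\eqref{rbounds} and~\eqref{eprime},
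\begin{equation}\label{r0}
r_0\ge\tfrac12,\qquad|r_0'|\le1.86\,r_0,\qquad|e'|^2\le\tfrac{185}{16}L^2.
\end{equation}

The circular sides of all the caps form a Jordan curve, parameterized by $e$, which bounds a region $H$ starlike about $0$. Let $\omega$ be the angle between $e$ and the normal vector $e-p$. Then
\begin{equation}\label{round}
\sin\omega\le\frac{|p|}{R'}\le\frac4{\sqrt{185}}<0.295,\qquad
\frac\ell{1.36}\le R'-|p|\le|e|\le L.
\end{equation}
We keep $G$ on $\overline\Omega\setminus H$ and define it on $H$ by
\[
G(te(x))=t\,r_0(x)e^{ix},\qquad0\le t\le1.
\]
The part of the wire $x$ outside $H$, followed by the segment $[e(x),0]$, is mapped bijectively onto the radius $[e^{ix},0]$. So $G\colon\overline\Omega\to\overline\DD$ is a homeomorphism extending $f^{-1}$.

In $H$, the radial derivative of $G$ is a radial vector of length at most $1.36/\ell$. By~\eqref{pocketbounds}, the derivative in the direction of $e'$ has length at most $8.2/\ell$ and radial component at most $5.4/\ell$. These two directions form an angle $\pi/2\pm\omega$. Hence
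\[
\ell^2\|DG\|^2\le\frac{185}{169}\bigl(1.36^2+8.2^2+2\cdot0.295\cdot1.36\cdot5.4\bigr)<81.
\]
The inverse map is $re^{ix}\mapsto r\,e(x)/r_0(x)$. By \eqref{r0} and~\eqref{round} we have $|\langle e,e'\rangle|\le L^2$, and so
\[
\|DG^{-1}\|^2\le\frac{|e|^2+|e'-(r_0'/r_0)e|^2}{r_0^2}
\le4\Bigl(1+\frac{185}{16}+2\cdot1.86+1.86^2\Bigr)L^2<81L^2.
\]
We have shown that
\begin{equation}\label{inside}
\|DG\|\le9/\ell,\qquad\|DG^{-1}\|\le9L\qquad\text{a.e. in }\Omega.
\end{equation}

\medskip
\textbf{The map on the exterior pockets.}
Let $K$ be the convex hull of $\overline\Omega$, and let $2\pi\rho$ be its perimeter. Then $\ell\le R\le\rho\le L$. The closure of each component of $K\setminus\overline\Omega$ is a pocket with lid on $\partial K$. For $t<t'$ in its parameter interval, we claim that $D=|g(t')-g(t)|$ satisfies
\begin{equation}\label{extchord}
D\ge\frac{2\ell^2}{\pi L}(t'-t).
\end{equation}
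If $t'-t\le\pi$, this follows from~(A). Otherwise let $\tau=2\pi-(t'-t)$, so that $\tau\le\pi D/(2\ell)$ by~(A). The arc $g([t',t+2\pi])$ contains all extreme points of $K$. Closing it by a segment, we get $L\tau+D\ge2\pi\rho\ge2\pi\ell$. Thus
\[
\ell(t'-t)\le D+(L-\ell)\tau\le\frac{\pi L}{2\ell}D,
\]
which is~\eqref{extchord}.

By~\eqref{extchord} these are $(L,\lambda)$-pockets with $\lambda=\ell^2/(4L)$; in~(P3), one end of the chord lies outside $U(x,y)$. Now $2\lambda/L\le1/2$, so $\Lambda<3.827L$ and $C<2.414L$. We take $\beta=3.02L$ and put
\[
r=1+\frac\eta{6L},\qquad G=re^{i\xi}.
\]
By~\eqref{eta1}, $1\le r\le1+\frac\pi6(1-k^2)$ and $w|\partial_Nr|\le1.01k$. The sum of the squares of these two upper bounds is convex in $k^2$, so checking $k=0,1$ gives
\begin{equation}\label{extr}
w|\partial_Nr|\le1.01,\qquad r^2+(w\,\partial_Nr)^2\le2.33.
\end{equation}
From \eqref{matrices}, \eqref{eta2} and~\eqref{elementary} we obtain
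\[
\|DG\|^2\le(2.78+16\cdot2.33)\frac{L^2}{\ell^4},\qquad
\|DG^{-1}\|^2\le(6.85^2+5.44^2+1)L^2.
\]
Both numerical coefficients are less than $81$.

\medskip
\textbf{The complement of the convex hull.}
Now let $e(x)$ be the end of the exterior wire $x$, or $g(x)$ itself if $g(x)\in\partial K$. This parameterizes $\partial K$ with $\lambda\le|e'|\le L$. Again write $G(e(x))=r_0(x)e^{ix}$. By~\eqref{extr},
\begin{equation}\label{extr0}
r_0\ge1,\qquad|r_0'|\le1.01,\qquad r_0^2+r_0'^2\le2.33.
\end{equation}

Let $\rho\psi$ be counterclockwise arclength on $\partial K$, and let $\theta$ be the angle of the outer normal, which runs through an interval at each corner. We first check that $\Delta\psi-\Delta\theta\le\pi$ on every boundary arc. This is clear if $\Delta\theta\ge\pi$. Otherwise, estimating the distance between the ends of the arc in two ways gives
\[
2\pi-\Delta\psi\ge\Delta\psi\cos(\Delta\theta/2)\ge\Delta\psi\,(1-\Delta\theta/\pi)\ge\Delta\psi-2\Delta\theta.
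\]
Since $\theta-\psi$ is periodic, we can choose the origin of $\psi$ so that $|\theta-\psi|\le\pi/2$.

For $q\notin K$, let $h=\dist(q,K)/(2\rho)$, and let $\psi,\theta$ correspond to the outer normal through $q$. The map
\[
\Theta(q)=\rho(1+h)\exp\Bigl(i\,\frac{\psi+h\theta}{1+h}\Bigr)
\]
sends each curve parallel to $\partial K$ bijectively onto a circle. It is a homeomorphism of $\overline{\CC\setminus K}$ onto $\{|z|\ge\rho\}$ which preserves arclength on the boundary. In the normal and tangential directions,
\[
D\Theta=\begin{pmatrix}1/2&0\\v/2&j\end{pmatrix},\qquad
|v|=\frac{|\theta-\psi|}{1+h}\le\frac\pi2,
\]
where $j=1$ opposite a side of $K$ and $j=1/2$ opposite a corner. Thus $\|D\Theta\|^2<1.87$ and $\|D\Theta^{-1}\|^2<17.9$.

Let $G_1$ be the positively homogeneous map of degree one with $G_1(\Theta(e(x)))=r_0(x)e^{ix}$. In polar frames, up to signs,
\[
DG_1=\begin{pmatrix}r_0/\rho&r_0'/|e'|\\0&r_0/|e'|\end{pmatrix}.
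\]
By~\eqref{extr0}, $\|DG_1\|^2\le39.7L^2/\ell^4$ and $\|DG_1^{-1}\|^2\le3.03L^2$. Define $G=G_1\circ\Theta$ outside $K$. Then $G$ is a homeomorphism of the plane. Since $1.87\cdot39.7<81$ and $17.9\cdot3.03<81$, we conclude that
\begin{equation}\label{everywhere}
\|DG\|\le9L/\ell^2,\qquad\|DG^{-1}\|\le9L\qquad\text{a.e. in }\CC.
\end{equation}

\medskip
\textbf{From derivatives to distances.}
The map $G$ is continuous, and locally Lipschitz off the polygon $\partial\Omega$. By~\eqref{everywhere} it is $9L/\ell^2$-Lipschitz and, up to orientation, quasiconformal. Its inverse $F$ therefore belongs to $W^{1,2}_{\mathrm{loc}}$ and satisfies $\|DF\|\le9L$ almost everywhere. This proves~\eqref{plane} and the upper bound in~\eqref{disk}.

For the lower bound in~\eqref{disk} we argue as in~\cite[\S4]{Ko19}. Cut the segment between two points of $\overline\Omega$ at its first and last intersections with $\partial\Omega$, if there are any. On the outer pieces $G$ is $9/\ell$-Lipschitz by~\eqref{inside}. At the ends of the middle piece $G=f^{-1}$, which is $\pi/(2\ell)$-Lipschitz by~(A). Hence $G$ is $9/\ell$-Lipschitz on $\overline\Omega$. \qed

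\section{An example and a question}\label{sec:example}

Call a pair $(A,B)$ \emph{admissible} if every $f$ as in Theorem~\ref{main} has an extension to $\overline\DD$ with upper bound $AL$ and lower bound $\ell/B$. Thus $(9,9)$ is admissible, while $A\ge\sqrt2$ is necessary by~\cite[\S5]{Ko19}. There is also a restriction on $B$.

\begin{example}\label{wedge}
For $0<\epsilon\le1/2$ let $f(z)=|z-1|+i\epsilon\im z$. On $\TT$ we have $\re z=1-|z-1|^2/2$, so the increment of $\re z$ is at most twice that of $|z-1|$. It follows that~\eqref{hyp} holds with $\ell=\epsilon$ and $L=\sqrt{1+\epsilon^2}$.

The segment joining $f(e^{-it})$ to $f(e^{it})$ lies in $\overline\Omega$. It has length $2\epsilon\sin t$, and its distance from $f(1)$ is $2\sin(t/2)$. If $(A,B)$ is admissible, its preimage is a curve from $e^{-it}$ to $e^{it}$, of length at most $2B\sin t$, which avoids the disk of radius $2\sin(t/2)/(AL)$ about $1$. Magnify by $1/t$, let $t\to0$, and then let $\epsilon\to0$. We obtain a curve of length at most $2B$ from $-i$ to $i$ that avoids the disk $|z|<1/A$. Therefore
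\begin{equation}\label{tradeoff}
B\ge\sqrt{1-A^{-2}}+A^{-1}\arcsin(A^{-1})>1.
\end{equation}
\end{example}

For $A=2$, inequality~\eqref{tradeoff} reads $B\ge\sqrt3/2+\pi/12\approx1.128$, so it does not exclude the pair $(2,2)$ proposed by Kovalev. The construction in this paper cannot reach that pair, since its interior wires may have spacing as small as $\ell/(2\pi)$.

\begin{question}
Which pairs $(A,B)$ are admissible? In particular, is~\eqref{tradeoff} sufficient when $A$ is large?
\end{question}

\end{document}
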